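\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
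\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On the Poisson transform and Helgason's conjecture in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the joint eigenfunctions of the invariant differential operators on a noncompact symmetric superspace $G/K$ of even type are superpositions of plane waves. In any rank, the Poisson transform maps the hyperfunctions on the boundary $K/M$ bijectively onto the eigenspace with parameter $\la$ if and only if an explicit product of reciprocal Gamma functions and linear factors is nonzero at $\la$. Otherwise its range is not even dense. This extends to superspace the theorem conjectured by Helgason and proved by Kashiwara, Kowata, Minemura, Okamoto, Oshima and Tanaka. We also extend Kostant's irreducibility criterion for the spherical principal series, and we show that logarithmic plane waves give all eigenfunctions for every typical parameter.
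\end{abstract}

\tableofcontents

\section{Introduction}

Analysis with commuting and anticommuting variables goes back to Berezin \cite{Ber}, and its harmonic analysis has grown along two lines. In the flat superspace $\R^{m|2n}$ there is a theory of spherical harmonics and integral transforms in which the superdimension $\nu=m-2n$ takes the place of the dimension, see e.g.\ \cite{DBS,Cou}. On symmetric superspaces, which occur as targets of the $\sigma$-models for disordered systems \cite{Zir96}, the aim has been to recover Helgason's theory, see e.g.\ \cite{Zir91,AHZ,All,AS,AP1,AP2}.

Plane waves are a basic tool on both sides. Guzm\'an Ad\'an \cite{GA} decomposed the super Cauchy kernel into plane waves. Guzm\'an Ad\'an, Sabadini and Sommen \cite{GSS} took the boundary value of that decomposition in the sense of hyperfunctions, and used it to invert the super Radon transform. Their boundary value theorem assumes $\nu+1\notin-2\N_0$, and logarithmic plane waves enter when $\nu\in-2\N_0$. These results decompose particular solutions. Here we take up the general question: \emph{when is every solution of the invariant differential equations on a symmetric superspace a superposition of plane waves, with a unique hyperfunction as its boundary value?}

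Let us recall the answer for an ordinary symmetric space $X=G/K$ of noncompact type. Let $H(g)$ be the Iwasawa projection, so that $g\in Ke^{H(g)}N$. The plane waves on $X$ are the functions $e^{-(\la+\rho)(H(g^{-1}k))}$, which are constant on the horospheres with normal $kM\in B=K/M$. Their superposition with a hyperfunction $T$ on $B$ is the Poisson transform
\begin{equation}\label{Poisson}
P_\la T(gK)=\int_B e^{-(\la+\rho)(H(g^{-1}k))}\,dT(kM).
\end{equation}
This is the dual Radon transform applied to homogeneous data. Helgason \cite{Hel} conjectured that all joint eigenfunctions of the invariant differential operators have this form, and the conjecture was proved in \cite{K6}. More precisely, $P_\la$ is a bijection onto the joint eigenspace $\cE_\la$ if and only if
\begin{equation}\label{classical}
\prod_{\al}\Gamma\Big(\tfrac12\big(\la_\al+\tfrac12m_\al+m_{2\al}\big)\Big)^{-1}\,\Gamma\Big(\tfrac12\big(\la_\al+\tfrac12m_\al+1\big)\Big)^{-1}\neq0 .
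\end{equation}
The product runs over the indivisible positive roots, $m_\al$ is the multiplicity of $\al$, and $\la_\al=\langle\la,\al\rangle/\langle\al,\al\rangle$.

We prove the corresponding theorem for all noncompact symmetric superspaces of even type, that is, for those with an Iwasawa decomposition. The criterion is
\[
\tau(\la)\,\ee(\la)\neq0
\]
(see Theorem \ref{Main} and Definition \ref{Defe}). It cannot be obtained by inserting superdimensions into (\ref{classical}). In the function $\ee$, one or both Gamma factors are replaced by a polynomial when the root space of $\al$ is purely odd. The polynomial $\tau$ has no classical counterpart. Up to sign it equals
\[
\prod_{\al}\ \prod_{j=1}^{q_\al}\big(\langle\la,\al\rangle^2-j^2\langle\al,\al\rangle^2\big),
\]
where $\al$ runs over the indivisible positive roots that have no multiple among the even roots, and $2q_\al$ is the total dimension of the root spaces on the ray of $\al$. At a zero of $\tau$ the eigenspace is too large to be the range of any Poisson transform.

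We obtain three further results. The spherical principal series and the eigenspace $\cE_\la$ are irreducible exactly when $\ee(\la)\ee(-\la)\neq0$ (Theorem \ref{Irr} and Corollary \ref{CorIrr}), which extends theorems of Kostant \cite{Kos} and Helgason \cite{Hel}. We list the eigenspaces that admit a Poisson representation for some choice of parameter and positive system (Corollary \ref{Which}). Finally, whenever $\tau(\la)\neq0$, all eigenfunctions are superpositions of logarithmic plane waves (Theorem \ref{Log}). For harmonic superfunctions on the unit ball of $\R^{m+1|2n}$ our criterion reduces to the hypothesis $\nu+1\notin-2\N_0$ of \cite{GSS}.

We know of no earlier range theorem for the Poisson transform in superspace. The closest results are the following. Chevalley's restriction theorem is due to Alldridge, Hilgert and Zirnbauer \cite{AHZ}. The Harish-Chandra isomorphism is the subject of work by Alldridge \cite{All} and by Reif, Sahi, Serganova and Sherman \cite{RSSS}. The $c$-function was computed in \cite{AP1,AS}, Fourier inversion on hyperbolic superspaces was proved in \cite{Zir91,AP2}, and finite-dimensional spherical modules were studied in \cite{AS,She}. For pairs of group type, the algebraic part of our problem is closely related to the separation and annihilation theorems of Gorelik--Lanzmann \cite{GL} and Gorelik \cite{Gor}.

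We follow Schmid's view of Helgason's conjecture \cite{Sch,KS,GKKS}. His globalization theorem, which we use as a black box, reduces the problem to an algebraic one. Classically the latter is settled by the theorems of Kostant \cite{Kos} and Kostant--Rallis \cite{KR}, and our main task is to replace them. There are three obstacles. Representations of $K$ are not semisimple, and one cannot average over $K$. The algebra of invariant differential operators need not be Noetherian, and separation of variables fails. The Weyl group is not transitive on the positive systems. We recover a local separation of variables from a Cohen--Macaulay property over the centre of the \emph{even} enveloping algebra. The exceptional parameters then form hypersurfaces, and we locate these from their leading terms, an idea familiar from the determinants used in \cite{Kos,Gor}. No classification is needed.

Section \ref{S2} fixes the setting and states a reduction lemma, whose proof is in Appendix \ref{App}. Section \ref{S3} treats rank one. Section \ref{S4} deals with invariant operators and multiplicities, and Section \ref{S5} with the principal series. The plane wave decomposition of eigenfunctions is proved in Section \ref{S6}. Section \ref{S7} is devoted to exceptional parameters and to harmonic superfunctions.

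\section{Preliminaries}\label{S2}

As in \cite{All,AS}, supermanifolds have complex structure sheaves. A Lie supergroup $G$ is thus given by a real Lie group $G_0$ and a complex Lie superalgebra $\fg=\fg_\ev\oplus\fg_\od$, where $\fg_\ev$ is the complexified Lie algebra of $G_0$. The subscript $0$ denotes the body. Unless parities are specified, formulas are to be read for points with values in an auxiliary Grassmann algebra; this takes care of all signs. We write $\N_0=\{0,1,2,\dots\}$.

\subsection{Symmetric superspaces and their roots}

We make the following assumptions throughout.
\begin{itemize}
\item $G_0$ is the identity component of a real reductive algebraic group. Its Cartan involution $\theta$ extends to an involution of $\fg$, with eigenspace decomposition $\fg=\fk\oplus\fp$.
\item $\fg$ carries a nondegenerate even supersymmetric form $b$, invariant under $\fg$ and $\theta$.
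\item A maximal abelian subspace $\fa_\R\subset\fp\cap\mathrm{Lie}(G_0)$ acts diagonalizably on $\fg$ with real eigenvalues, and its complexification $\fa$ is its own centralizer in $\fp$.
\end{itemize}
Let $K$ be the subgroup with Lie superalgebra $\fk$ whose body $K_0$ is the maximal compact subgroup fixed by $\theta$. We call $X=G/K$ a \emph{noncompact symmetric superspace of even type}, cf.\ \cite{All,AS}. Put $A=\exp\fa_\R$, $M=Z_K(\fa)$ and $B=K/M$, and let $W$ be the Weyl group of $G_0/K_0$.

We have $\fg=\fm\oplus\fa\oplus\bigoplus_{\al\in\Sigma}\fg^\al$, and we set $m_\al=\dim\fg^\al_\ev-\dim\fg^\al_\od$. For $\la\in\fa^*$ define $H_\la\in\fa$ by $\la=b(H_\la,\cdot)$, and put $\langle\la,\mu\rangle=b(H_\la,H_\mu)$. If $\langle\al,\al\rangle\neq0$ we write $\la_\al=\langle\la,\al\rangle/\langle\al,\al\rangle$. A \emph{chamber} is a component of $\fa_\R\setminus\bigcup_{\al\in\Sigma}\ker\al$. Each chamber determines positive roots $\Sigma^+$, the subalgebra $\fn=\bigoplus_{\al\in\Sigma^+}\fg^\al$, the weight $\rho=\frac12\sum_{\al\in\Sigma^+}m_\al\al$, and an Iwasawa decomposition $G=KAN$ (see \cite{All,AS}). We fix an arbitrary chamber.

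The form $b(x,\theta y)$ on $\fg^\al$ is nondegenerate, supersymmetric and $M$-invariant. In particular $\dim\fg^\al_\od$ is even. For $x\in\fg^\al$ the bracket $[x,\theta x]$ lies in $\fp$ and centralizes $\fa$, so the invariance of $b$ gives
\begin{equation}\label{bracket}
[x,\theta x]=b(x,\theta x)\,H_\al .
\end{equation}
If $\fg_\ev^\al\neq0$, it follows that $H_\al$ is a multiple of the usual coroot, and hence $\langle\al,\al\rangle\neq0$.

\begin{lem}\label{Rays}
Let $\beta$ be the longest root on its ray, with $\langle\beta,\beta\rangle\neq0$. If the ray contains another root, then that root is $\beta/2$, and $\fg^\beta$ is purely even.
\end{lem}

\begin{proof}
Put $V=\bigoplus_{0<c<1}\fg^{c\beta}$. For homogeneous $y\in\fg^\beta$, the operator $J_y=\ad(y)\theta$ maps $\fg^{c\beta}$ to $\fg^{(1-c)\beta}$. Since $[y,V]=0$, we have $J_yJ_{y'}=\ad[y,\theta y']$ on $V$. For odd $y,y'$, polarizing (\ref{bracket}) yields
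\[
J_yJ_{y'}-J_{y'}J_y=2b(y,\theta y')\ad H_\beta .
\]
The ordinary trace of $\ad H_\beta$ on $V$ is a positive multiple of $\langle\beta,\beta\rangle$. Hence $b(y,\theta y')=0$, and so $\fg^\beta_\od=0$. Now take an even $y$ with $b(y,\theta y)=1$. Then $J_y^2=\ad H_\beta$ is invertible on $V$ and commutes with $J_y$. This forces $c=1-c$.
\end{proof}

A root is \emph{indivisible} if it is the shortest one on its ray. For such a root $\al$ put $\fn_\al=\bigoplus_{c>0}\fg^{c\al}$ and $2q_\al=\dim(\fn_\al)_\od$. By Lemma \ref{Rays} there are three types.
\begin{itemize}
\item[(A)] $\fg^\al_\ev\neq0$. Then $\fn_\al=\fg^\al\oplus\fg^{2\al}$, and $\fg^{2\al}$ is purely even or zero.
\item[(B)] $\fn_\al=\fg^\al\oplus\fg^{2\al}$, with $\fg^\al$ purely odd and $\fg^{2\al}\neq0$ purely even.
\item[(C)] $\fn_\al$ is purely odd. If $\langle\al,\al\rangle\neq0$, then $\fn_\al=\fg^\al$.
\end{itemize}
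We call $\al$ \emph{regular} in cases (A) and (B), and \emph{singular} in case (C). The reflections $s_\al$ in the regular roots generate $W$.

\begin{defi}\label{Defe}
For an indivisible root $\al$, with $q=q_\al$, let
\[
\ee_\al(\la)=
\begin{cases}
\Gamma\big(\frac12(\la_\al+\frac12m_\al+m_{2\al})\big)^{-1}\,\Gamma\big(\frac12(\la_\al+\frac12m_\al+1)\big)^{-1}, & \text{type (A)},\\[2mm]
\Gamma\big(\frac12(\la_\al-q+m_{2\al})\big)^{-1}\,\prod_{j=0}^{q-1}(\la_\al-q+1+2j), & \text{type (B)},\\[2mm]
\prod_{j=1}^{q}\langle\la-j\al,\al\rangle, & \text{type (C)}.
\end{cases}
\]
For singular $\al$ put $\tau_\al(\la)=\ee_\al(\la)\ee_\al(-\la)$. Let $\ee=\prod\ee_\al$, taken over all indivisible positive roots, and $\tau=\prod\tau_\al$, taken over the singular ones. We call $\la$ typical if $\tau(\la)\neq0$.
\end{defi}

Note that $\ee_{-\al}(\la)=\ee_\al(-\la)$. Hence $\tau(\la)$ and $\ee(\la)\ee(-\la)$ are $W$-invariant and independent of the chamber.

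\subsection{Eigenspaces and the principal series}

Let $U=U(\fg)$ and $Y=U/U\fk$. Symmetrization identifies $Y$, as a filtered $K$-module, with the supersymmetric algebra $\Sym(\fp)$. By means of $b$ we regard the latter as the polynomials on $\fp$. The space $\D=Y^K$ is an algebra acting on $Y$ from the right. Through the right derivatives $\mathsf R_u$, $u\in U$, it is the algebra of invariant differential operators on $X$.

We write $\C[K]$ and $\C[B]$ for the $K_0$-finite superfunctions, and put $S=\C[\fa^*]$. For a $K_0$-module $V$ and an irreducible representation $\delta$ of $K_0$, we put $V_\delta=\Hom_{K_0}(\delta,V)$.

Extend $\phi\in\C[B]$ to $G$ by $\phi(kan)=a^{-\la-\rho}\phi(k)$. Left translation $\pi_\la$ makes $\C[B]$ into a $(\fg,K_0)$-module $I_\la$, the \emph{spherical principal series}. The Berezin integral over $B$ is an invariant nondegenerate pairing of $I_\la$ with $I_{-\la}$ (see \cite{AH,AP1}). The action is polynomial in $\la$, so the $I_\la$ are the specializations of one module $\cI=\C[B]\otimes S$. The constant function $\one$ defines a map
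\[
\Phi:Y\to\cI,\qquad \Phi(u)=u\cdot\one .
\]
If $u\equiv h\in U(\fa)$ modulo $\fn U+U\fk$, then the value of $\Phi(u)$ at the base point $o\in B$ is $h(\la+\rho)$. Since $\cI^K=S$, the map $\Phi$ restricts to the \emph{Harish-Chandra homomorphism} $\gamma:\D\to S$, and $\Phi(yD)=\gamma(D)\Phi(y)$.

Filter $\cI$ by the degree in $S$. Then $\gr\Phi$ is the pull-back along the polar coordinate map $(k,\xi)\mapsto\Ad(k)H_\xi$. This map is a local isomorphism wherever no root vanishes on $H_\xi$. Therefore $\gr\Phi$, $\Phi$ and $\gamma$ are injective, and the leading forms of the elements of $\gamma(\D)$ are the restrictions to $\fa$ of the homogeneous elements of $\Sym(\fp)^K$.

Let $Y_\la$ be the quotient of $Y$ by the span of the elements $yD-\gamma(D)(\la)y$. Then $\Phi$ induces a map
\[
\Phi_\la:Y_\la\to I_\la .
\]

\begin{defi}
The joint eigenspace with parameter $\la\in\fa^*$ is
\[
\cE_\la=\{f\in C^\infty(X):Df=\gamma(D)(\la)f\ \text{ for all }D\in\D\}.
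\]
The space $\mathcal B(B)$ of hyperfunctions is the dual of the space of real analytic superfunctions on $B$. The Poisson transform $P_\la:\mathcal B(B)\to\cE_\la$ is given by (\ref{Poisson}), that is, $P_\la T(g)=\langle T,\pi_\la(g)\one\rangle$.
\end{defi}

\subsection{Induction in stages}

For an indivisible root $\al$, let $L=L_\al$ be the centralizer of $\ker\al$ in $G$, so that $\fl=\theta\fn_\al\oplus\fm\oplus\fa\oplus\fn_\al$. The objects introduced above make sense for $L$, and we mark them with an index $L$. The group $L$ has two chambers. We use the one with $\al>0$, and a bar refers to the other one.

Suppose that $\al$ is positive and that $\ker\al$ is a wall of the chamber. Then $\fn=\fn_\al\oplus\fu$, where $\fl$ normalizes $\fu$. We also allow $L=MA$, with $\fu=\fn$. The weight $\rho_\fu=\rho-\rho_L$ extends to the character $\frac12\operatorname{str}\ad|_\fu$ of $\fl$, which vanishes on $\fk_L$. An $(\fl,K_{L,0})$-module $V$ gives rise to the parabolically induced $(\fg,K_0)$-module $\Ind V=(\C[K]\otimes V)^{K_L}$. If $\Ad(k^{-1})x=x_\fk+x_L+x_\fu$ according to $\fg=\fk\oplus\fp_L\oplus\fu$, the action is
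\begin{equation}\label{action}
(x\phi)(k)=\big(x_L+\rho_\fu(x_L)\big)\phi(k)-(\mathsf R_{x_\fk}\phi)(k).
\end{equation}
We have $\Ind I^L_\la=I_\la$.

Let $\fc=\fk_\od\cap\fl^\perp$. The map $(k,\eta,l)\mapsto k\exp(\eta)l$ identifies $K_0\times_{K_{L,0}}(\fc\times K_L)$ with $K$. Hence
\begin{equation}\label{split}
(\Ind V)_\delta\cong\Hom_{K_{L,0}}\big(\delta,\Lambda\fc^*\otimes V\big),
\end{equation}
naturally in $V$, and $\Ind$ is exact. For $L=MA$ we have $\fc^*\cong\fp_\od$ as $M_0$-modules, so
\[
n_\delta:=\dim (I_\la)_\delta=\dim\Hom_{M_0}(\delta,\Lambda\fp_\od)<\infty .
\]

The $K$-fixed vectors of $\Ind V$ are the constant functions $\hat v$ with value $v\in V^{K_L}$. Taking $V=Y_L$ and using functoriality, we obtain a map $\gamma_\fu:\D\to\D_L$ such that, for all $V$ and $v$,
\begin{equation}\label{stages}
D\hat v=\big(\gamma_\fu(D)v\big)^{\wedge}.\qquad\text{In particular,}\qquad\gamma=\gamma_L\circ\gamma_\fu .
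\end{equation}

The next lemma is our tool for passing from $L$ to $G$. Let $\Pi_L(\xi)$ be the product of the forms $\langle\xi,\beta\rangle$ over the roots $\beta$ of $\fu$. For $H\in\fa$, let $H^\flat\in S$ be the function $\la\mapsto\la(H)$.

\begin{lem}\label{Red}
Let $\cV$ be an $(\fl,K_{L,0})$-module with a commuting action of $S$, generated over $U(\fl)\otimes S$ by a $K_L$-fixed vector $v$. Assume one of the following.
\begin{itemize}
\item[$a)$] $L=L_\al$ with $\al$ regular, and $Dv=\gamma_L(D)v$ for all $D\in\D_L$.
\item[$b)$] $L=MA$, or $L=L_\al$ with $\al$ singular; and each operator $H-H^\flat$ on $\cV$ is annihilated by a nonzero polynomial with constant coefficients.
\end{itemize}
Then, for every $\delta$, the $S$-module $(\Ind\cV/SU\hat v)_\delta$ is annihilated by a polynomial whose leading form is a power of $\Pi_L$.
\end{lem}

The proof is given in Appendix \ref{App}.

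\section{Plane waves in rank one}\label{S3}

In this section $L=L_\al$ and $q=q_\al$.

\subsection{Regular roots}

The boundary is now a supersphere. We derive recursions of Johnson--Wallach type \cite{JW} by a commutator computation in the spirit of \cite{BOO}. Since $K_L$-types are not available, we work in an associated graded space.

\begin{pro}\label{Reg}
Let $\al$ be regular.
\begin{itemize}
\item[$i)$] $\gamma_L=\bar\gamma_L$, and $\gamma_L(\D_L)=S^{s_\al}$.
\item[$ii)$] If $\ee_\al(\la)\neq0$, then $\Phi^L_\la$ is bijective. If $\ee_\al(\la)=0$, then it is not surjective.
\end{itemize}
\end{pro}

\begin{proof}
$i)$ The leading forms of $\gamma_L(\D_L)$ are $s_\al$-invariant. For either chamber, $\gamma_L$ sends a central element $H\in\ker\al$ to $H^\flat$, and the Casimir element of $\fl$ to $\langle\la,\la\rangle-\langle\rho_L,\rho_L\rangle$. These polynomials generate $S^{s_\al}$. As $\gamma_L$ is injective, both claims follow.

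$ii)$ Put $H=H_\al/\langle\al,\al\rangle$, $\fp^j=(1-\theta)\fg^{j\al}$ and $\fp'=\C H\oplus\fp^1\oplus\fp^2$, so that $\fp_L=\ker\al\oplus\fp'$. We give $\fp'$ the form $(\cdot,\cdot)=b/b(H,H)$, and we write
\[
d=m_{2\al},\qquad \sigma=(\la+\rho_L)(H)=\la_\al+\tfrac12m_\al+d .
\]

\emph{Step 1: the graded map.} The orbit map $k\mapsto\Ad(k)H$ identifies $K_L/M$ with the unit supersphere $\Sa\subset\fp'$, because it is bijective on bodies and on tangent spaces. Thus $I_\la^L=\C[\Sa]$ consists of the restrictions of polynomials. Let $F_s$ be the subspace coming from polynomials of degree at most $s$. The associated graded ring is $\cH=\Sym(\fp')/((w,w))$.

For $x\in\fp'$ let $\omega_x(w)=(x,w)$. At $w=\Ad(k)H$ write $x=\omega_xw+x_1+x_2$ with $x_j\in\Ad(k)\fp^j$. For $z\in\fg^{j\al}$ we have $z-\theta z=2z-(z+\theta z)$ and $[z+\theta z,H]=-j(z-\theta z)$. Hence (\ref{action}) becomes
\[
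\pi_\la(x)=\sigma\omega_x-\partial_{x_1}-2\partial_{x_2}.
\]
Here $\partial_{x_1+x_2}=\partial_x-\omega_x\mathbb E$, where $\mathbb E$ is the Euler operator. Since $(\ad w)^2x=x_1+4x_2$, we also have
\begin{equation}\label{quad}
3x_2=(\ad w)^2x-x+\omega_xw ,
\end{equation}
so $x_2$ is of degree two in $w$. Consequently $\pi_\la(x)F_s\subset F_{s+1}$, and
\begin{equation}\label{top}
\pi_\la(x)\phi\equiv(\sigma+s)\,\omega_x\phi-\partial_{x_2}\phi\pmod{F_s},\qquad\phi\in F_s .
\end{equation}

By the proof of $i)$, $\gr Y_{L,\la}$ is a quotient of $\cH$. Composing with $\gr\Phi^L_\la$ we get a graded map $\Theta:\cH\to\cH$. It is determined by $\Theta(1)=1$ and $\Theta(\omega_x\phi)=\pi_\la(x)\Theta(\phi)$. If $\Theta$ is bijective, then so is $\Phi^L_\la$. Conversely, suppose that $\Phi^L_\la$ is surjective. The modules $\cH$ and $\C[\Sa]$ have the same finite $K_{L,0}$-multiplicities, so $\gr Y_{L,\la}=\cH$ and $\Phi^L_\la$ is injective. By dimension it is then bijective on each step of the filtration, and $\Theta$ is bijective. It remains to show that $\Theta$ is bijective exactly when $\ee_\al(\la)\neq0$.

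If $d=0$, then (\ref{top}) shows that $\Theta$ acts in degree $s$ by $\sigma(\sigma+1)\cdots(\sigma+s-1)$. Since $\ee_\al=\Gamma(\frac\sigma2)^{-1}\Gamma(\frac{\sigma+1}2)^{-1}$, this case is settled. From now on let $d>0$.

\emph{Step 2: the eigenvalues of $\Theta$.} Let $K_2$ be the subgroup generated by $M$ and $(1+\theta)\fg^{2\al}$. As $\fg^{2\al}$ is purely even, the fibres of $\Sa\to K_L/K_2$ are ordinary great spheres of dimension $d$. Let $\Delta_f$ be the Laplacian along the fibres. We have $\Delta_f\omega_x=-d\,\omega_x$, and the gradient of $\omega_x$ along the fibres is $x_2$. Thus
\begin{equation}\label{Leib}
2\partial_{x_2}\phi=\Delta_f(\omega_x\phi)-\omega_x\Delta_f\phi+d\,\omega_x\phi .
\end{equation}
By (\ref{quad}), (\ref{Leib}) and induction on $s$, the operator $\Delta_f$ preserves $F_s$. Restriction to the fibres shows that it is diagonalizable on $F_s$, with eigenvalues among $-\ell(\ell+d-1)$, $0\le\ell\le s$. We say that the corresponding eigenfunctions have type $\ell$. If $\phi$ has type $\ell$, then $\omega_x\phi=(\omega_x\phi)_{\ell+1}+(\omega_x\phi)_{\ell-1}$, where the index gives the type. For $\phi\in F_s$ of type $\ell$, formulas (\ref{top}) and (\ref{Leib}) give
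\[
\pi_\la(x)\phi\equiv(\sigma+s+\ell)\,(\omega_x\phi)_{\ell+1}+(\sigma+s-\ell-d+1)\,(\omega_x\phi)_{\ell-1}\pmod{F_s}.
\]
Since $\cH$ is generated by the $\omega_x$, it is the direct sum of the subspaces $\cH_{i,j}$ of degree $i+j$ and type $i-j$, where $i\ge j\ge0$. The last formula shows, by induction on the degree, that
\begin{equation}\label{eigen}
\Theta=\prod_{a=0}^{i-1}(\sigma+2a)\ \prod_{c=0}^{j-1}(\sigma-d+1+2c)\qquad\text{on }\cH_{i,j}.
\end{equation}

\emph{Step 3: the pairs $(i,j)$ that occur.} The index $i$ is unbounded, because $\cH$ is infinite-dimensional. In type (A) the body of $K_L/K_2$ has positive dimension. The functions of type $0$ then form an infinite-dimensional space, so $j$ is unbounded too. In type (B) we claim that the largest $j$ is $q$. In both cases (\ref{eigen}) then gives exactly the zeros of $\ee_\al$.

In type (B) the body of $\Sa$ is the sphere $\Sa^d$, and $K_L/K_2$ has dimension $0|2q$. Let $\eta_1,\dots,\eta_{2q}$ be coordinates on $K_L/K_2$, pulled back to $\Sa$. Let $\vartheta_1,\dots,\vartheta_{2q}$ be odd linear coordinates on $\fp'$. Either family generates the ideal $\cN$ of nilpotent elements of $\C[\Sa]$. The quotient $\cN^p/\cN^{p+1}$ is free over $\C[\Sa^d]$ on the monomials $\eta^I$ with $|I|=p$. Since $\Delta_f$ commutes with the $\eta_a$, it acts on the coefficients as the Laplacian of $\Sa^d$. The $\vartheta_a$ have type $1$, so
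\[
\vartheta\equiv\mathsf A(w)\eta\pmod{\cN^2},
\]
where $\mathsf A(w)$ is an invertible matrix that is linear in $w\in\Sa^d$. The group $K_{L,0}$ is transitive on $\Sa^d$, and it acts on $\vartheta$, and on $\eta$ modulo $\cN^2$, by symplectic matrices. Hence $\det\mathsf A$ is constant.

By Jacobi's formula for complementary minors, the $p\times p$ minors of $\mathsf A^{-1}$ have degree $2q-p$ in $w$. Therefore $\eta^I\in F_{2q}+\cN^{p+1}$. It follows that any $\phi\in\cN^p$ of type $\ell$ is congruent modulo $\cN^{p+1}$ to an element of $F_{\ell+2q}$, and hence to the component of type $\ell$ of that element. By descending induction on $p$, every function of type $\ell$ lies in $F_{\ell+2q}$. This means that $j\le q$.

Finally, $\vartheta_1\cdots\vartheta_{2q}=\det\mathsf A\cdot\eta_1\cdots\eta_{2q}$ has type $0$. It is nonzero in $\cH$, because a nonzero multiple of $(w,w)$ involves the even variables. Thus $\cH_{q,q}\neq0$.
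\end{proof}

\subsection{Singular roots}

Here $K_{L,0}=M_0$, and the boundary is purely odd.

\begin{pro}\label{Sing}
Let $\al$ be singular.
\begin{itemize}
\item[$i)$] $\Phi^L_\la$ is surjective if and only if $\ee_\al(\la)\neq0$.
\item[$ii)$] $\gamma_L=\bar\gamma_L$, and $\tau_\al S\subset\gamma_L(\D_L)$. If $\tau_\al(\la)\neq0$, then $\Phi^L_\la$ is bijective.
\item[$iii)$] If $\tau_\al(\la)=0$, then $Y_{L,\la}$ has a finite-dimensional quotient $V$ such that $\dim(\Ind V)_\delta>n_\delta$ for some $\delta$.
\end{itemize}
\end{pro}

\begin{proof}
The algebra $\bar\fn=\theta\fn_\al$ is odd and abelian. Restriction to $\exp\bar\fn$ identifies $I^L_\la$ with the Grassmann algebra $\Lambda\bar\fn^*$, on which $\bar\fn$ acts by partial derivatives. The action of $\fa$ preserves the degree. Its weights lie on the segment from $\la+\rho_L$ to $\la-\rho_L$, and the end points are attained only in degrees $0$ and $2q$ respectively.

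We first compute the image $v_\la$ of $\one$ in this model. Put $\kappa=\langle\al,\al\rangle$. For $x\in\fn_\al$ we have $[H_\al,x]=\kappa x$. There are no even roots on the line of $\al$, so (\ref{bracket}) gives $[x,\theta x]=\omega(x)H_\al$ with a nondegenerate quadratic form $\omega$. Hence
\[
\Ad(e^{-t\theta x})(x+\theta x)=x+t\omega H_\al+\big(1-\tfrac12\kappa\omega t^2\big)\theta x .
\]
As $v_\la$ is left invariant under $x+\theta x$, the function $f(t)=v_\la(e^{t\theta x})$ satisfies
\[
\big(1-\tfrac12\kappa\omega t^2\big)f'=t\omega\langle\la+\rho_L,\al\rangle f,\qquad f(0)=1 .
\]
Using $\langle\rho_L,\al\rangle=-q\kappa$, we obtain
\begin{equation}\label{sph}
v_\la=\sum_{p=0}^q\frac{\omega^p}{2^pp!}\prod_{i=0}^{p-1}\langle\la-(q-i)\al,\al\rangle .
\end{equation}
The coefficient of $\omega^q\neq0$ is a nonzero multiple of $\ee_\al(\la)$.

$i)$ The range of $\Phi^L_\la$ is $U(\bar\fn)U(\fa)v_\la$. If $\ee_\al(\la)=0$, it contains nothing of top degree. Otherwise the derivatives of $v_\la$ span $\Lambda\bar\fn^*$.

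$ii)$ The highest nonzero term of (\ref{sph}) is an $\fa$-weight vector, say of weight $\mu$. Indeed, if $\kappa\neq0$, then $\fn_\al=\fg^\al$, and if $\kappa=0$, then this term has $p=0$ or $p=q$. Write $D\in\D_L$ as an element of $U(\bar\fn)U(\fa)$ modulo $U(\fl)\fk_L$. Comparing the terms of highest degree in $Dv_\la=\gamma_L(D)(\la)v_\la$, we find
\begin{equation}\label{shift}
\gamma_L(D)(\la)=\bar\gamma_L(D)(\mu+\rho_L).
\end{equation}
For generic $\la$ we have $\mu=\la-\rho_L$. Hence $\gamma_L=\bar\gamma_L$.

Let $E^+\in U(\fn_\al)$ be the product of the elements of a basis, and let $E^-=\theta E^+$. As $E^+$ has weight $-2\rho_L$, we have $E^+v_\la=s(\la)\omega^q$ for some $s\in S$. To find $s$, consider $\varphi(u)=\langle uv_\la,v_{-\la}\rangle$, where the invariant pairing is the Berezin integral over $\bar\fn$. This functional vanishes on $\fk_LU(\fl)+U(\fl)\fk_L$. The antiautomorphism of $U(\fl)$ that extends $-\theta$ preserves this subspace and fixes the symmetrization of $\Sym(\fp_L)$. It therefore preserves $\varphi$, and $\varphi(E^+)=\pm\varphi(E^-)$. Up to nonzero constants, (\ref{sph}) gives $\varphi(E^+)=s(\la)$ and $\varphi(E^-)=\ee_\al(\la)\ee_\al(-\la)$. So $s$ is a nonzero multiple of $\tau_\al$, and
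\[
\Phi^L(Y_L)\supset U(\bar\fn)U(\fa)\,\tau_\al\omega^q=\tau_\al\cI^L .
\]
Since $\Phi^L$ is injective, taking $K_L$-invariants gives $\tau_\al S\subset\gamma_L(\D_L)$. After inverting $\tau_\al$, both $\Phi^L$ and $\gamma_L$ become isomorphisms. This proves $ii)$.

$iii)$ Suppose first that $\kappa=0$, so that $\langle\la,\al\rangle=0$. Then $v_\la=1$ spans a one-dimensional module of weight $\la+\rho_L$. By (\ref{shift}) we have $Y_{L,\la}=Y_{L,\la+2\rho_L}$. Iterating, we see that $Y_{L,\la}$ has infinitely many distinct one-dimensional quotients. Any finite direct sum $V$ of them is again a quotient, and $\Ind V$ contains at least $\dim V$ independent $K$-fixed vectors. So we may take $\delta$ trivial and $\dim V$ large.

Now suppose that $\kappa\neq0$. Then $\la$ is one of two points $\la^+$ and $\la^-=\la^+-2j\al$, where $\la^\pm_\al=\pm j$ and $1\le j\le q$. For $\la^+$, the highest term of (\ref{sph}) has $p=q-j$, so that $\mu+\rho_L=\la^-$. By (\ref{shift}) we have $Y_{L,\la^+}=Y_{L,\la^-}$. By $i)$ this module maps onto both $I^L_{\la^-}$ and $\bar I^L_{\la^+}$. These two modules have the same dimension but different weights. Hence the image $V$ of $Y_{L,\la}$ in their direct sum maps onto $I^L_{\la^-}$ with nonzero kernel. Then $\Ind V$ maps onto $I_{\la^-}$ with nonzero kernel, which proves the claim.
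\end{proof}

\section{Invariant differential operators and multiplicities}\label{S4}

We need only a weak form of the Harish-Chandra isomorphism. It is not new in substance, see \cite{AHZ,All,RSSS}. We include a short proof under the present hypotheses.

We use the following facts from \cite{KR}. Restriction gives $\Sym(\fp_\ev)^{K_0}\cong S^W$. The fibres of the resulting map $\fp_\ev\to\fa/W$ have equal dimension, and each consists of the elements $x$ whose semisimple part $x_s$ lies in one orbit of the complexification of $K_0$. Finally,
\begin{equation}\label{KRsep}
\Sym(\fp_\ev)\cong\Sym(\fp_\ev)^{K_0}\otimes\C[K_0/M_0]
\end{equation}
as a module over $K_0$ and over the invariants.

\begin{pro}\label{HC}
The homomorphism $\gamma$ does not depend on the chamber, and $\tau S^W\subset\gamma(\D)\subset S^W$.
\end{pro}

\begin{proof}
Two chambers adjacent along $\ker\al$ have the same $\fu$. So (\ref{stages}) and Propositions \ref{Reg} and \ref{Sing} show that $\gamma$ is independent of the chamber. They also show that
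\[
\gamma(\D)\subset J:=\bigcap_\al\gamma_{L_\al}(\D_{L_\al}),\qquad\text{and that}\qquad \tau S^W\subset J\subset S^W .
\]
We prove that $\gamma(\D)=J$. By induction on the degree, it suffices to extend the leading form $p$ of an element of $J$ to a $K$-invariant polynomial on $\fp$. We know that $p$ is $W$-invariant, and that for each $L=L_\al$ it extends to a $K_L$-invariant polynomial $p_\al$ on $\fp_L$.

Complexify all groups. Let $\fa'\subset\fa$ be the set where no root vanishes. Polar coordinates make $K/M\times\fa'$ a Galois covering, with group $W$, of a dense open subspace $\Omega\subset\fp$. So $p$ extends to a $K$-invariant holomorphic superfunction $\tilde p$ on $\Omega$.

Let $x\in\fp_\ev$ be such that $x_s\in\fa$ and the only roots vanishing on $x_s$ are multiples of $\al$. Then $x\in\fp_L$, and $\ad x$ is invertible on $\fl^\perp$. Hence $K\times_{K_L}\fp_L\to\fp$ is a local isomorphism at $x$. Over $\Omega$ the pull-back of $\tilde p$ equals $p_\al$, since both are invariant and they agree on $\fa'$. Thus $\tilde p$ extends holomorphically across $x$ and its conjugates. The remaining points lie over a subset of $\fa/W$ of codimension at least two, so they have codimension at least two in $\fp_\ev$. By Hartogs' theorem $\tilde p$ is entire. Being homogeneous, it is a polynomial.
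\end{proof}

We now identify $\D$ with $\gamma(\D)$. Then $\tau\in\D$ and $\D[\tau^{-1}]=S^W[\tau^{-1}]$. In particular, if $\la$ is typical, the parameters that give the same character of $\D$ as $\la$ are the points of $W\la$. The next theorem is our substitute for separation of variables.

\begin{teo}\label{Mult}
\begin{itemize}
\item[$i)$] For every $\delta$, the $S^W[\tau^{-1}]$-module $Y_\delta[\tau^{-1}]$ is finitely generated and projective of rank $n_\delta$. In particular, $\dim(Y_\la)_\delta=n_\delta$ for typical $\la$.
\item[$ii)$] If $\tau(\la)=0$, then $Y_\la$ has a quotient $V'$ with finite $K_0$-multiplicities such that $\dim V'_\delta>n_\delta$ for some $\delta$.
\end{itemize}
\end{teo}

\begin{proof}
$i)$ The module $Y_\delta[\tau^{-1}]$ embeds in $\cI_\delta[\tau^{-1}]$, so it is finitely generated. By (\ref{KRsep}),
\begin{equation}\label{grY}
\gr Y_\delta=\big(\Sym(\fp_\ev)\otimes\Lambda\fp_\od\big)_\delta\quad\text{is free of rank $n_\delta$ over }\Sym(\fp_\ev)^{K_0}\cong S^W .
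\end{equation}
Let $r=\dim\fa$. The invariant polynomials on $\fg_\ev$ without constant term have no common zero on $\fa\setminus\{0\}$. By Noether normalization we can choose $r$ homogeneous ones such that $S^W$ is finite, and hence free, over their restrictions. Their symmetrizations $z_1,\dots,z_r$ are central in $U(\fg_\ev)$. They act on $Y_\delta$ from the left and commute with $\D$. On $\gr Y_\delta$ they act through the restrictions of their symbols to $\fp_\ev$. By (\ref{grY}), $Y_\delta$ is thus a free module of finite rank over $\C[z]=\C[z_1,\dots,z_r]$.

Let $\mathcal R\subset\operatorname{End}_{\C[z]}(Y_\delta)$ be the commutative algebra generated by $\C[z]$ and $\D$. It is finite over $\C[z]$. Every maximal ideal of $\mathcal R$ contains a sequence $z_1-c_1,\dots,z_r-c_r$, and this sequence is regular on $Y_\delta$. So $Y_\delta[\tau^{-1}]$ has depth at least $r$ at every maximal ideal of $\mathcal R[\tau^{-1}]$. This ring acts faithfully on $Y_\delta[\tau^{-1}]$, so it is also finite over the regular $r$-dimensional ring $S^W[\tau^{-1}]$. Depth is preserved under finite extensions. The Auslander--Buchsbaum formula (see \cite[Ch.~1]{BH}) now shows that $Y_\delta[\tau^{-1}]$ is projective over $S^W[\tau^{-1}]$.

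Let $n$ be its rank. Apply Lemma \ref{Red} with $L=MA$ and $\cV=S$, where $H$ acts as $H^\flat$, so that $\Ind\cV=\cI$. It shows that $(Y_\la)_\delta\to(I_\la)_\delta$ is surjective for generic $\la$. Hence $n\ge n_\delta$. Conversely, choose $y_1,\dots,y_n\in Y_\delta$ linearly independent over $\D$. Then $\bigoplus_iy_i\,\tau S^W\subset Y_\delta$. Since $\gamma$ preserves degrees, (\ref{grY}) gives a constant $c$ such that
\[
n\dim S^W_{\le s-c}\ \le\ \dim(Y_\delta)_{\le s}\ \le\ n_\delta\dim S^W_{\le s}\qquad\text{for all }s .
\]
Letting $s\to\infty$, we obtain $n\le n_\delta$.

$ii)$ Choose a singular $\al$ with $\tau_\al(\la)=0$, and let $V$ be as in Proposition \ref{Sing} $iii)$, with $K_L$-fixed generator $v$. By Proposition \ref{HC} we may assume that $\al$ is positive and that $\ker\al$ is a wall of the chamber. If $\fu=0$, take $V'=V$. Otherwise choose $\xi$ with $\langle\xi,\al\rangle=0$ and $\Pi_L(\xi)\neq0$. As $H_\xi$ is central in $\fl$, the weight $\xi$ extends to the character $b(H_\xi,\cdot)$ of $\fl$.

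Let $x\in\fl$ act on $\cV=V[t]$ by $x+t\xi(x)$, and let $p\in S$ act by $p(\la+t\xi)$. Twisting by a character translates the Harish-Chandra homomorphism, so $Dv=\gamma_L(D)(\la+t\xi)v$ in $\cV$ for $D\in\D_L$. Put $\mathcal M=SU\hat v\subset\Ind\cV$. By Lemma \ref{Red} $b)$, each $(\Ind\cV/\mathcal M)_\delta$ is a torsion $\C[t]$-module. Hence $\mathcal M_\delta$ is free over $\C[t]$ of rank $\dim(\Ind V)_\delta$. By (\ref{stages}), $V'=\mathcal M/t\mathcal M$ is a quotient of $Y_\la$, and it has the required multiplicities.
\end{proof}

\section{Cyclicity and irreducibility of the principal series}\label{S5}

\begin{teo}\label{Cyc}
\begin{itemize}
\item[$i)$] If $\ee(\la)=0$, then $\Phi_\la$ is not surjective.
\item[$ii)$] If $\tau(\la)\ee(\la)\neq0$, then $\Phi_\la:Y_\la\to I_\la$ is an isomorphism.
\end{itemize}
\end{teo}

\begin{proof}
Let $Z_\delta$ be the set of $\mu\in\fa^*$ for which $(Y_\mu)_\delta\to(I_\mu)_\delta$ is not surjective. It is the support of the finitely generated $S$-module $(\cI/SU\one)_\delta$, so it is Zariski closed.

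We first compare chambers. Suppose that two chambers are adjacent along $\ker\beta$, and that $\ee_\beta(\mu)\ee_\beta(-\mu)\neq0$. For $L=L_\beta$, Propositions \ref{Reg} and \ref{Sing} give $I^L_\mu\cong Y_{L,\mu}\cong\bar I^L_\mu$. Applying $\Ind$, we get an isomorphism between the two principal series of $G$ which preserves $\one$.

Given an indivisible positive root $\al$, we can go from the fixed chamber to a chamber with wall $\ker\al$ without crossing $\ker\al$. Let $I'_\mu=\Ind I^{L_\al}_\mu$ be the principal series of that chamber. We conclude that
\begin{equation}\label{cross}
(I_\mu,\one)\cong(I'_\mu,\one)\qquad\text{whenever}\qquad g_\al(\mu):=\prod_{\beta\neq\al}\ee_\beta(\mu)\ee_\beta(-\mu)\neq0 ,
\end{equation}
where $\beta$ runs over the other indivisible positive roots.

$i)$ Let $\ee_\al(\la)=0$, and let $Z$ be the hyperplane $\langle\mu,\al\rangle=\langle\la,\al\rangle$. For $\mu\in Z$ the vector $\one$ generates a proper submodule of $I^{L_\al}_\mu$, and hence of $I'_\mu$. By (\ref{cross}), a dense open subset of $Z$ lies in the countable union $\bigcup_\delta Z_\delta$. By Baire's theorem some $Z_\delta$ contains a nonempty open subset of $Z$. It then contains $Z$, and in particular $\la$.

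$ii)$ By Theorem \ref{Mult} $i)$ it suffices to prove surjectivity. Suppose that $\la\in Z_\delta$. Over the typical parameters, $(Y_\mu)_\delta\to(I_\mu)_\delta$ is a map between vector bundles of the same rank. So $Z_\delta$ is defined near $\la$ by a single determinant. Hence there is an irreducible polynomial $f$ with
\[
\la\in Z:=\{f=0\}\subset Z_\delta .
\]
By Lemma \ref{Red} for $L=MA$, the leading form of $f$ divides a power of $\Pi_{MA}$. It is therefore divisible by $\langle\cdot,\al\rangle$ for some indivisible positive root $\al$.

For any other such root $\beta$, the function $\langle\cdot,\beta\rangle$ is not constant on $Z$, since otherwise $f$ would be linear with leading form proportional to $\langle\cdot,\beta\rangle$. Thus $g_\al$ does not vanish identically on $Z$. Neither does $\ee_\al$, because $\ee_\al(\la)\neq0$. As $Z$ is irreducible, the set $Z'=\{\mu\in Z:g_\al(\mu)\ee_\al(\mu)\neq0\}$ is dense in $Z$.

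Now apply Lemma \ref{Red} to $L=L_\al$ and $\cV=SU(\fl)\one\subset\cI^L$, in the chamber of (\ref{cross}). It provides a polynomial $h$ which annihilates $(\Ind\cV/SU\hat\one)_\delta$ and whose leading form is a power of $\Pi_L$. Let $\mu\in Z'$. Since $\ee_\al(\mu)\neq0$, specialization maps $\cV$ onto $I^L_\mu$, and hence $\Ind\cV$ onto $I'_\mu$. By (\ref{cross}), $(I'_\mu/U\one)_\delta\neq0$. It follows that $h(\mu)=0$. So $f$ divides $h$, and $\langle\cdot,\al\rangle$ divides $\Pi_L$. This is impossible, since no root of $\fu$ is proportional to $\al$.
\end{proof}

\begin{teo}\label{Irr}
The module $I_\la$ is irreducible if and only if $\ee(\la)\ee(-\la)\neq0$.
\end{teo}

\begin{proof}
If $I_\la$ is irreducible, then so is its dual $I_{-\la}$. Both are then generated by $\one$, and Theorem \ref{Cyc} $i)$ gives $\ee(\la)\ee(-\la)\neq0$.

Conversely, assume this condition. It is $W$-invariant and implies that $\la$ is typical. So $\Phi_\mu:Y_\la\to I_\mu$ is an isomorphism for every $\mu\in W\la$. Let $V$ be a nonzero quotient of $Y_\la$. We must show that $V=Y_\la$.

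As $U$ is finite over $U(\fg_\ev)$, the module $V$ is a Harish-Chandra module for $G_0$. By Casselman's theorem \cite[Ch.~3]{Wal}, $V/\fn_\ev V$ is nonzero and finite-dimensional. The space $U(\fn)/\fn_\ev U(\fn)$ is finite-dimensional, so comparing weights gives $\fn^sV\subset\fn_\ev V$ for large $s$. Hence $V/\fn V\neq0$.

Now $V/\fn V$ is a quotient of $Y/\fn Y=U(\fa)$. So for some $\mu\in\fa^*$ the functional $y\mapsto\Phi_\mu(y)(o)$ on $Y$ factors through $V$. Evaluating it on $\D$, we see that $\mu$ and $\la$ give the same character of $\D$. Thus $\mu\in W\la$. The kernel of $Y_\la\to V$ is mapped by $\Phi_\mu$ to a $K$-stable space of superfunctions on $B$ that vanish at $o$. Such a space is zero. As $\Phi_\mu$ is injective, $V=Y_\la$.
\end{proof}

\section{Plane wave decomposition of eigenfunctions}\label{S6}

For a $(\fg_\ev,K_0)$-module $V$ put
\[
\cF(V)=\Hom_{(\fg_\ev,K_0)}\big(V,C^\infty(G_0)\big),
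\]
where $C^\infty(G_0)$ carries the right regular action. The group $G_0$ acts on $\cF(V)$ by left translation. We use the following results on ordinary reductive groups.
\begin{itemize}
\item[(G1)] The functor $\cF$ is exact on Harish-Chandra modules, and the $K_0$-finite vectors of $\cF(V)$ form the contragredient of $V$.
\item[(G2)] Let $V$ be the module of $K_0$-finite sections of a $G_0$-homogeneous vector bundle on $B_0$. For a continuous functional $T$ on the analytic sections, let $f_T(v)(g)=\langle T,gv\rangle$. Then $T\mapsto f_T$ is a bijection onto $\cF(V)$.
\item[(G3)] In (G2), $T$ is a distribution if and only if there is $c$ such that $f_T(v)(g)=O(\|g\|^c)$ for all $v\in V$. Here $\|\cdot\|$ is an algebraic norm on $G_0$.
\end{itemize}
Statements (G1) and (G2) are Schmid's theorem on maximal globalizations \cite{Sch,KS}; see \cite{GKKS} for another proof. Statement (G3) is the Casselman--Wallach theorem \cite[Ch.~11]{Wal}.

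Statements (G2) and (G3) remain true for $V=I_\la$ and $T\in\mathcal B(B)$. Indeed, the powers of the nilpotent ideal of $B$ give a finite $G_0$-stable filtration, whose quotients are spaces of sections of homogeneous vector bundles on $B_0$. Since $B\cong K_0\times_{M_0}\fc$, this filtration splits as a filtration of topological vector spaces, both for analytic and for smooth superfunctions. Dualizing therefore preserves the associated short exact sequences. The functor $\cF$ and its subfunctor defined by the growth condition are left exact. The claim follows from the five lemma, by induction on the length of the filtration.

We say that $f\in C^\infty(X)$ has \emph{moderate growth} if there is $c$ such that $(\mathsf R_uf)|_{G_0}=O(\|g\|^c)$ for all $u\in U$. We can now prove our main result.

\begin{teo}\label{Main}
Let $X=G/K$ be a noncompact symmetric superspace of even type, and let $\la\in\fa^*$. The following are equivalent.
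\begin{itemize}
\item[$i)$] The Poisson transform $P_\la:\mathcal B(B)\to\cE_\la$ is a topological isomorphism.
\item[$ii)$] The range of $P_\la$ is dense in $\cE_\la$.
\item[$iii)$] $\tau(\la)\ee(\la)\neq0$.
\end{itemize}
If these conditions hold, then $P_\la T$ has moderate growth if and only if $T$ is a distribution.
\end{teo}

\begin{proof}
By Koszul's description of superfunctions on a supergroup \cite{Kosz}, the map $f\mapsto(u\mapsto(\mathsf R_uf)|_{G_0})$ identifies $C^\infty(G)$ with $\Hom_{\fg_\ev}(U,C^\infty(G_0))$. It restricts to identifications
\[
C^\infty(X)=\cF(Y),\qquad\cE_\la=\cF(Y_\la).
\]
We saw above that $\mathcal B(B)=\cF(I_\la)$. For $g\in G_0$ and homogeneous $u$ and $T$, we have
\[
(\mathsf R_uP_\la T)(g)=\pm\langle T,\pi_\la(g)\Phi_\la(u)\rangle ,
\]
where the sign depends only on the parities. So $P_\la$ is, up to this sign, the map $\cF(\Phi_\la)$.

Assume $iii)$. By Theorem \ref{Cyc}, $P_\la$ is bijective. It is a continuous map of Fr\'echet spaces, so $i)$ holds. The last assertion of the theorem follows from (G3). Clearly $i)$ implies $ii)$.

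Assume $ii)$. The $K_0$-isotypic projections are continuous, and the isotypic components of $\mathcal B(B)$ are finite-dimensional. Hence $P_\la$ is surjective on each of them. In particular, the dual $\delta^*$ of $\delta$ occurs in $\cE_\la$ at most $n_\delta$ times. If $\tau(\la)=0$, then $\cE_\la$ contains $\cF(V')$ with $V'$ as in Theorem \ref{Mult} $ii)$, and by (G1) this contradicts the bound. So $\la$ is typical. By Theorem \ref{Mult} $i)$ and (G1), the maps $(Y_\la)_\delta\to(I_\la)_\delta$ act between spaces of equal dimension and have surjective transposes. They are thus bijective, and Theorem \ref{Cyc} $i)$ gives $\ee(\la)\neq0$.
\end{proof}

\begin{cor}\label{CorIrr}
The representation of $G$ on $\cE_\la$ is topologically irreducible if and only if $\ee(\la)\ee(-\la)\neq0$.
\end{cor}

\begin{proof}
Either condition makes $P_\la$ an isomorphism; for the first one this holds because the range of $P_\la$ is nonzero and invariant, hence dense. The $K_0$-finite vectors of $\cE_\la$ then form the dual of $I_\la$, and Theorem \ref{Irr} applies.
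\end{proof}

\begin{remark}
For $X=GL(m|2n)/OSp(m|2n)$ the rank is $m+n$. There are roots of type (A) with multiplicities $1$ and $4$, and non-isotropic singular roots with $q_\al=1$. Condition $iii)$ says that, for the positive roots of these three kinds respectively,
\[
\la_\al\notin-\tfrac12-\N_0,\qquad\la_\al\notin-2-\N_0,\qquad\la_\al\neq\pm1 .
\]
Inserting $m_\al=-2$ into (\ref{classical}) would instead exclude all $\la_\al\in1-\N_0$ for the singular roots. For $m=n=1$ and $\la_\al=-1$, Proposition \ref{Sing} shows that $P_\la$ is injective but not surjective. This never happens on an ordinary symmetric space.
\end{remark}

\section{Exceptional parameters}\label{S7}

\subsection{Logarithmic plane waves}

On an ordinary symmetric space every eigenspace has a Poisson representation, since $\la$ may be replaced by a suitable point of $W\la$. In superspace this is no longer so.

\begin{cor}\label{Which}
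The space $\cE_\la$ is the range of a Poisson transform $P_\mu$, for some $\mu$ and some chamber, if and only if $\la$ is typical and there is no regular root $\al$ with $\ee_\al(\la)=\ee_\al(-\la)=0$.
\end{cor}

\begin{proof}
If $\cE_\la$ is the range of $P_\mu$, then $\la$ and $\mu$ give the same character of $\D$, and $\tau(\mu)\ee(\mu)\neq0$. Hence $\la\in W\mu$. The stated condition holds for $\mu$ and is $W$-invariant, so it holds for $\la$.

Conversely, choose a chamber such that $\operatorname{Re}\la_\al\ge0$ for all regular positive $\al$. By Theorem \ref{Main} it suffices to show that, for these roots, $\ee_\al(\la)=0$ implies $\ee_\al(-\la)=0$. If $m_{2\al}=0$, the zeros are $\la_\al\in-\frac12m_\al-\N_0$. If $m_{2\al}>0$, then $m_\al$ is even. The zeros then form decreasing progressions of integers with step $2$, together with a symmetric finite set in type (B). In every case, if $z\ge0$ is a zero, then so is $-z$.
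\end{proof}

For the remaining typical parameters it is enough to admit logarithms.

\begin{teo}\label{Log}
Let $\la$ be typical, and let $\xi\in\fa^*$ satisfy $\langle\xi,\al\rangle\neq0$ for all roots $\al$. There is $J\in\N_0$ such that every $f\in\cE_\la$ can be written as
\[
f(gK)=\sum_{j=0}^J\int_B\xi\big(H(g^{-1}k)\big)^j\,e^{-(\la+\rho)(H(g^{-1}k))}\,dT_j(kM),\qquad T_j\in\mathcal B(B).
\]
\end{teo}

\begin{proof}
Let $\mathcal O$ be the localization of $\C[t]$ at $t=0$, and let $p\in S$ act on it by $p(\la+t\xi)$. Put $\mathcal Y=Y\otimes_\D\mathcal O$ and $\mathcal J=\cI\otimes_S\mathcal O$. By Theorem \ref{Mult} $i)$, both $\mathcal Y_\delta$ and $\mathcal J_\delta$ are free of rank $n_\delta$. By Theorem \ref{Cyc}, $\Phi_{\la+t\xi}$ is bijective for small $t\neq0$. So $\Phi$ embeds $\mathcal Y$ in $\mathcal J$, with a torsion quotient.

The Harish-Chandra module $I_\la=\mathcal J/t\mathcal J$ is generated by finitely many isotypic components. By Nakayama's lemma, applied to each $\mathcal J_\delta$, the corresponding components generate $\mathcal J$ over $U\otimes\mathcal O$. Hence $t^J\mathcal J\subset\mathcal Y$ for some $J$. Put $V=\mathcal J/t^{J+1}\mathcal J$. Then $Y_\la=\mathcal Y/t\mathcal Y$ is a quotient of the submodule $\mathcal Y/t^{J+1}\mathcal J$ of $V$. By (G1), every $f\in\cF(Y_\la)$ is the pull-back of an element of $\cF(V)$ along $Y\to V$.

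We have $V=\C[B]\otimes\C[t]/(t^{J+1})$, with the action given by the Taylor expansion of $\pi_{\la+t\xi}$. Filtering by the powers of $t$, we see as before that (G2) holds for $V$. So there are $T_j\in\mathcal B(B)$ with
\[
f(g)=\sum_{j=0}^J(-1)^j\frac{d^j}{dt^j}\Big|_{t=0}\langle T_j,\pi_{\la+t\xi}(g)\one\rangle ,
\]
which is the assertion.
\end{proof}

\begin{remark}
For $\tau(\la)=0$ we have proved that no Poisson transform has dense range in $\cE_\la$. We give no substitute representation for these parameters.
\end{remark}

\subsection{Harmonic superfunctions}

We return to the setting of \cite{GSS}. Let $m\ge1$ and $\nu=m-2n$, and let $X$ be the unit ball of $\R^{m+1|2n}$ with the Poincar\'e metric. Here $\fg=\mathfrak{osp}(m+2|2n)$ and $B$ is the unit supersphere (cf.\ \cite{AP2}). There is one positive root, of type (A), with $m_\al=\nu$. Identify $\la$ with $\la_\al$. Then $\tau=1$, the function $\ee$ has the same zeros as $\Gamma(\la+\frac\nu2)^{-1}$, and the plane waves are
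\[
\Big(\frac{1-|{\bf x}|^2}{|{\bf x}-{\bf w}|^2}\Big)^{\la+\nu/2},\qquad{\bf w}\in B .
\]
By Corollary \ref{Which}, the eigenspaces with no Poisson representation are those with $\nu\le0$ and $\la\in\{\frac\nu2,\frac\nu2+1,\dots,-\frac\nu2\}$.

Put $s=\frac12(1-|{\bf x}|^2)$. The algebra $\D$ is generated by $\Delta_X=s^2\Delta_{\bf x}+(\nu-1)s\,\mathbb E$, where $\Delta_{\bf x}$ is the flat super Laplacian, and $\gamma(\Delta_X)=\la^2-\nu^2/4$. A direct computation gives
\[
\Big(\Delta_X+\frac{\nu^2-1}4\Big)\big(s^{\frac{\nu-1}2}u\big)=s^{\frac{\nu+3}2}\Delta_{\bf x}u .
\]
So $u$ is harmonic if and only if $s^{(\nu-1)/2}u\in\cE_{1/2}$. Theorems \ref{Main} and \ref{Log} now yield the following.

\begin{cor}
The formula
\[
u({\bf x})=\int_B\frac{1-|{\bf x}|^2}{|{\bf x}-{\bf w}|^{\nu+1}}\,dT({\bf w})
\]
defines a bijection from the hyperfunctions on the supersphere onto the harmonic superfunctions on the unit ball of $\R^{m+1|2n}$ if and only if $\nu+1\notin-2\N_0$. In the excluded superdimensions, every harmonic superfunction is a finite sum of such integrals, with the kernel multiplied by powers of $\log\frac{1-|{\bf x}|^2}{|{\bf x}-{\bf w}|^2}$.
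\end{cor}

In the half-space model this kernel becomes $x_0/|x_0+{\bf x}|^{\nu+1}$. Up to a constant, that is the jump of the Cauchy kernel whose limit is computed in \cite{GSS}. The condition on the superdimension imposed there is thus the condition $\ee(\frac12)\neq0$.

\appendix
\section{Proof of Lemma \ref{Red}}\label{App}

In this appendix all groups are complexified. Filter $\cV$ by the total degree in $U(\fl)\otimes S$, applied to $v$. Each step is stable under $K_L$. So $\gr\cV$ is the quotient of $\Sym(\fp_L)\otimes S$ by a $K_L$-stable ideal. In other words, it is the coordinate ring of a closed subscheme $\cZ\subset\fp_L\times\fa^*$.

\emph{Step 1: finiteness.} Every closed point $(x,\xi)$ of $\cZ$ satisfies
\begin{equation}\label{supp}
x_s\in\Ad(K_{L,0})H_\xi .
\end{equation}
In case $a)$, take the symbols of the relations $Dv=\gamma_L(D)v$ for $D\in\ker\al$ and for the Casimir element. They show that the generators of $\Sym(\fp_{L,\ev})^{K_{L,0}}$ have the same values at $x$ and at $H_\xi$, which is (\ref{supp}). In case $b)$ we have $\fp_{L,\ev}=\fa$, and the symbol of each $H-H^\flat$ is nilpotent on $\gr\cV$. Hence $x=H_\xi$.

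Each $K_{L,0}$-isotypic component of $\gr\cV$ is finitely generated over $\Sym(\fp_{L,\ev})^{K_{L,0}}\otimes S$. By (\ref{supp}), the functions $p(x)-p(H_\xi)$ with $p\in\Sym(\fp_{L,\ev})^{K_{L,0}}$ act nilpotently. So these components are finitely generated over $S$. By (\ref{split}), the same holds for the isotypic components of
\[
\gr\Ind\cV=(\C[K]\otimes\gr\cV)^{K_L}=\C[K\times_{K_L}\cZ].
\]
Here $K\times_{K_L}\cZ=K_0\times_{K_{L,0}}(\fc\times\cZ)$ is an affine superscheme.

\emph{Step 2: the graded map.} Consider the filtered map $\Psi:Y\otimes S\to\Ind\cV$, $u\otimes p\mapsto pu\hat v$. In (\ref{action}) only the term $x_L\phi(k)$ raises the degree, and $x_L$ is the orthogonal projection of $\Ad(k^{-1})x$ onto $\fp_L$. Hence $\gr\Psi$ is the pull-back along
\[
K\times_{K_L}\cZ\to\fp\times\fa^*,\qquad(k,x,\xi)\mapsto(\Ad(k)x,\xi).
\]
Fix $\xi$ with $\Pi_L(\xi)\neq0$, and let $\cZ_\xi\subset\fp_L$ be the fibre of $\cZ$ over $\xi$. We claim that $\psi:K\times_{K_L}\cZ_\xi\to\fp$ is a closed immersion.

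The centralizer of $H_\xi$ in $\fg$ lies in $\fl$. The stabilizer of $H_\xi$ in $W$ is generated by reflections, so its stabilizer $K_0^\xi$ in $K_0$ is generated by $M_0$ and its identity component. Thus $K_0^\xi\subset K_{L,0}$. Let $\mathfrak N$ be the variety of nilpotent elements of $\fp_\ev$ that commute with $H_\xi$. The Jordan decomposition identifies the closed subvariety
\[
O=\{x\in\fp_\ev:x_s\in\Ad(K_0)H_\xi\}
\]
with $K_0\times_{K_0^\xi}\mathfrak N$. Likewise, the variety $O_L\subset\fp_{L,\ev}$ defined by (\ref{supp}) is $K_{L,0}\times_{K_0^\xi}\mathfrak N$. Therefore $K_0\times_{K_{L,0}}O_L\cong O$, and $\psi$ is a closed immersion on the reduced spaces. In particular $\psi$ is finite and injective on points.

For $x\in O_L$, the eigenvalues of $\ad x$ on $\fl^\perp$ are the nonzero numbers $\pm\langle\xi,\beta\rangle$, where $\beta$ runs over the roots of $\fu$. So the differential
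\[
(\fk\cap\fl^\perp)\oplus\fp_L\to\fp,\qquad(y,z)\mapsto[y,x]+z,
\]
of $K\times_{K_L}\fp_L\to\fp$ at $x$ is bijective. Hence $\psi$ is injective on Zariski tangent spaces, in both parities. Each nonempty fibre of the finite morphism $\psi$ is thus a single reduced point. By Nakayama's lemma $\psi$ is a closed immersion, as claimed.

\emph{Step 3: conclusion.} By Step 2, the finitely generated $S$-module $(\operatorname{coker}\gr\Psi)_\delta$ has zero fibre at every $\xi$ with $\Pi_L(\xi)\neq0$. So it is annihilated by a power $\Pi$ of $\Pi_L$. Give $C=(\operatorname{coker}\Psi)_\delta$ the quotient filtration. Then $\gr C$ is a quotient of $(\operatorname{coker}\gr\Psi)_\delta$. Choose $c_1,\dots,c_n\in C$, of degrees $d_1,\dots,d_n$, whose symbols generate $\gr C$. We can write
\[
\Pi c_i=\sum_ja_{ij}c_j,\qquad a_{ij}\in S,\quad\deg a_{ij}<\deg\Pi+d_i-d_j .
\]
The polynomial $\det\big(\Pi\cdot\mathrm{Id}-(a_{ij})\big)$ annihilates $C$, and its leading form is $\Pi^n$. \hfill$\square$

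\end{document}
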